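\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\Sh}[1]{\ensuremath{\mathscr{#1}^{\mathrm{Sh}}}}
\newcommand{\Sa}[1]{\ensuremath{\mathscr{#1}}}
\newcommand{\Cal}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\nip}{\mathrm{NIP}}
\newcommand{\ntp}{\mathrm{NTP}_2}
\newcommand{\tp}{\mathrm{TP}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Boundaries and expansions]{Iterated boundaries and NIP expansions of the real ordered additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

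\begin{abstract}
We give a short, self-contained proof of Walsberg's theorem that an $\nip$ expansion of $(\R,<,+)$ by closed sets and continuous functions is generically locally o-minimal, and of its generalization to locally compact groups.
The proof is a finite induction that turns $n$ nonempty iterated boundaries into $n$ independent sets.
It uses no elementary extensions, externally definable sets, or Baire category theorems.
A similar induction proves Walsberg's theorem on externally definable quotients without the assumption of a definable basis.
\end{abstract}

\maketitle

\noindent Walsberg~\cite{W} showed that $\nip$, a purely combinatorial condition, severely restricts the topology of the sets that can be defined from closed sets over $(\R,<,+)$.
In this note we prove his theorem directly from the definition of $\nip$.
We first state the results, keeping the lettering of \cite{W}. \newline

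\noindent Definable sets may use parameters.
Let $\Sa M$ be a structure whose domain $M$ carries a topology, and give each $M^n$ the product topology.
The \textbf{open core} $\Sa M^\circ$ has domain $M$ and one relation for the closure of each definable subset of each $M^n$.
Boolean combinations of closed sets are called \textbf{constructible}.
We call $\Sa M$ \textbf{strongly noiseless} if, for all definable $A,Y \subseteq M^n$, the set $A \cap Y$ has interior in $Y$ as soon as it is somewhere dense in $Y$.

\begin{thmA}
Let $\Sa G$ be an $\nip$ expansion of a group $G$.
Assume that some definable family is a basis for a locally compact Hausdorff group topology on $G$, and that some definable family of compact sets is cofinal among the compact subsets of $G$.
Then all $\Sa G^\circ$-definable sets are constructible.
In particular $\Sa G^\circ$ is strongly noiseless.
\end{thmA}

\noindent In \cite{W} the strong noiselessness in Theorem A is deduced from a theorem on quotients.
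That theorem assumes that the Shelah expansion $\Sh N$ defines a basis for the logic uniformity.
We prove it without this assumption.

\begin{thmB}
Let $X$ be a definable set in a highly saturated $\nip$ structure $\Sa N$, and let $E$ be a $\bigwedge$-definable and externally definable equivalence relation on $X$.
Then all $\Sh N$-definable subsets of $(X/E)^n$ are constructible in the logic topology.
In particular $\Sh N$ induces a strongly noiseless structure on $X/E$.
\end{thmB}

\noindent An expansion of $(\R,<)$ is \textbf{generically locally o-minimal} if each definable $Y \subseteq \R$ has a definable, relatively open, dense subset, every point of which lies in an open interval $I$ such that $I \cap Y$ is a finite union of points and intervals.

\begin{thmC}
The open core of any $\nip$ expansion of $(\R,<,+)$ is generically locally o-minimal.
\end{thmC}

\noindent Continuous functions $\R^m \to \R^n$ have closed graphs.
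So an expansion of $(\R,<,+)$ by closed sets and such functions defines the same sets as its open core, and Theorem C gives the statement in the abstract. \newline

\noindent We know of two earlier proofs of Theorem C.
Walsberg obtains Theorem B from Shelah's theorem on externally definable sets~\cite{Shelah}, the uniform honest definitions of Chernikov and Simon~\cite{CS-II}, and a Baire category theorem for $\ntp$ uniform structures.
He then presents $G$ as a quotient by means of a standard part map.

And\'ujar Guerrero~\cite{AG} avoids Shelah expansions and proves more: the open core of an $\ntp$ definably $\sigma$-compact uniform structure defines only constructible sets.
To show that projections preserve constructibility he takes three steps \cite[Sections 3--5]{AG}.
He describes constructibility by iterated frontiers, following Dougherty and Miller~\cite{DM}.
He passes to an $\omega_1$-saturated extension, where a non-constructible definable set is dense and co-dense in a $\bigwedge$-definable set.
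Finally he excludes this by proving a hereditary Baire property for all models of the theory.

Hieronymi and Walsberg~\cite{HW} have also shown that the open core of an expansion of the real field that does not define $\Z$ is noiseless.
That theorem has a different hypothesis and conclusion, and it rests on an infinitary cell decomposition. \newline

\noindent Our proof keeps And\'ujar Guerrero's plan of showing that constructible sets are closed under projection, and the constructibility assertion in Theorem A is due to him.
What we remove is the saturated extension and the Baire category theorem.
Both earlier proofs work with a set in which a given set $A$ is dense and co-dense.
No such set is needed.
If the $n$th iterated boundary of $A$ is nonempty, then one can build $n$ independent sets, going down one boundary for each new set.
This is Lemma~\ref{lem:main}, and its proof is one paragraph.
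Over $\R$ the independent sets are simply $\varepsilon$-neighbourhoods of compact subsets of $A$. \newline

\noindent The other ingredients are old.
Iterated boundaries go back to Hausdorff, see \cite[\S 12]{Kur}.
Exhausting a projection by a definable family of compact sets is an idea of Miller and Speissegger~\cite{MS}, developed in \cite{DMS}.
Building independent sets by splitting finitely many open sets at once is familiar from Rosenthal~\cite{Ros} and Bourgain, Fremlin, and Talagrand~\cite{BFT}, and a version with neighbourhoods of nowhere dense sets appears in \cite[Section 5]{W}.
The principle that $\nip$ forces limits of definable sets to be constructible is due to Hrushovski and Pillay~\cite[Proposition 2.6]{HP}, who proved it for invariant types. \newline

\noindent Theorems A and C are proven in Sections~\ref{sec:boundary}--\ref{sec:reals}, without appeal to any outside result beyond elementary topology.
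Section~\ref{sec:quotient} treats Theorem B and Section~\ref{sec:variations} gives two variations.
Theorems A and C do not depend on those two sections.

\section{Notation and conventions}
\noindent Closure and interior are written $\cl$ and $\inte$.
A set $A$ is \textbf{dense and co-dense} in $Y$ if $Y \cap A$ and $Y \setminus A$ are both dense in $Y$. \newline

\noindent Let $S_1,\ldots,S_k$ be subsets of a set $T$.
Their \textbf{cells} are the $2^k$ intersections $S'_1 \cap \ldots \cap S'_k$ in which each $S'_i$ is either $S_i$ or $T \setminus S_i$.
When $k = 0$ the only cell is $T$.
The sets are \textbf{independent} if no cell is empty.
A structure is $\nip$ if for each definable family of sets there is an $n$ such that no $n$ members of the family are independent.

\section{Iterated boundaries}
\label{sec:boundary}
\noindent \textbf{In this section $T$ is a topological space and $A \subseteq T$.}
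Define closed sets $A_0 \supseteq A_1 \supseteq \ldots$ by
$$ A_0 := T, \qquad A_{k+1} := \cl(A_k \cap A) \cap \cl(A_k \setminus A). $$
So $A_{k+1}$ is the boundary of $A_k \cap A$ in $A_k$.
Fact~\ref{fact:classical} is classical.

\begin{fact}
\label{fact:classical}
\leavevmode
\begin{enumerate}
\item If $A_n = \emptyset$ then $A = \bigcup_{k < n} \big( \cl(A_k \cap A) \setminus A_{k+1} \big)$.
\item If $A$ is constructible and $A \cap Y$ is somewhere dense in $Y \subseteq T$, then $A \cap Y$ has interior in $Y$.
\end{enumerate}
\end{fact}

\begin{proof}
$(1)$: A point of $\cl(A_k \cap A) \setminus A_{k+1}$ lies in $A_k$ and not in $\cl(A_k \setminus A)$, so it lies in $A$.
Conversely, each point of $A$ lies in $A_k \setminus A_{k+1}$ for some $k < n$.

$(2)$: Work in $Y$.
The sets with nowhere dense boundary form a boolean algebra containing the closed sets, so $A \cap Y$ has nowhere dense boundary.
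If it has no interior then its boundary is its closure, so it is nowhere dense.
\end{proof}

\noindent A family $\Cal S$ of subsets of $T$ \textbf{approximates} $A$ if for each finite $P \subseteq T$ there is $S \in \Cal S$ such that
$$ P \cap A \subseteq \inte(S) \quad \text{and} \quad P \setminus A \subseteq \inte(T \setminus S). $$

\begin{lemma}
\label{lem:main}
If $\Cal S$ approximates $A$ and $A_n \neq \emptyset$, then $\Cal S$ has $n$ independent members.
\end{lemma}

\begin{proof}
By induction on $k \leq n$ we find $S_1,\ldots,S_k \in \Cal S$ such that the interior of every cell meets $A_{n-k}$.
For $k = 0$ this is the hypothesis.
Suppose $k < n$ and $S_1,\ldots,S_k$ have been found.
The interior of each cell $Z$ meets $A_{n-k}$, so by the definition of $A_{n-k}$ it contains points
$$ p_Z \in A_{n-k-1} \cap A \quad \text{and} \quad q_Z \in A_{n-k-1} \setminus A. $$
Choose $S_{k+1} \in \Cal S$ with every $p_Z$ in its interior and every $q_Z$ in the interior of its complement.
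Then $p_Z$ is interior to $Z \cap S_{k+1}$ and $q_Z$ is interior to $Z \setminus S_{k+1}$.
This completes the induction.
For $k = n$ we get that no cell is empty.
\end{proof}

\section{Uniform structures and the proof of Theorem A}
\label{sec:uniform}
\noindent As in \cite{W}, the group matters only through its uniform structure.
\textbf{In this section $X$ is a definable set in an $\nip$ structure $\Sa M$, $\Cal B$ is a definable basis of symmetric entourages for a Hausdorff uniform structure on $X$, and $\Cal K$ is a definable family of compact subsets of $X$ such that each finite subset of $X$ lies in a member of $\Cal K$.}
We write $\Sa X^\circ$ for the structure on $X$ with one relation for the closure of each definable subset of each $X^n$. \newline

\noindent For $U \in \Cal B$ and $F \subseteq X^n$, let $U[F]$ be the set of $x \in X^n$ for which some $y \in F$ satisfies $(x_i,y_i) \in U$ for all $i$.
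The reader who only wants Theorem C may take $X = \R$, read $U[F]$ as the $\varepsilon$-neighbourhood of $F$, and let $\Cal K$ consist of the intervals $[-t,t]$. \newline

\noindent We have $F \subseteq \inte(U[F])$ and $\cl(F) = \bigcap_{U \in \Cal B} U[F]$.
In particular, closures of definable sets are definable.
We also have:
\begin{itemize}
\item[$(\ast)$] If a finite set $Q$ misses $\cl(F)$, then $Q$ misses $\cl(U[F])$ for some $U \in \Cal B$.
\end{itemize}
Indeed, take $V \in \Cal B$ with $V[Q] \cap F = \emptyset$ and $U \in \Cal B$ with $U \circ U \subseteq V$.
Then $U[Q] \cap U[F] = \emptyset$.

\begin{prop}
\label{prop:projection}
Let $C,D \subseteq X^{n+1}$ be closed and definable, and let $\pi : X^{n+1} \to X^n$ be a coordinate projection.
Then $A := \pi(C \setminus D)$ is a boolean combination of closed definable sets.
\end{prop}

\begin{proof}
Let $\Cal F$ be the definable family of sets
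$$ \pi\big( (C \cap K^{n+1}) \setminus U[D] \big), \qquad K \in \Cal K,\ U \in \Cal B. $$
It has two properties.
\begin{enumerate}
\item[(a)] Each finite subset of $A$ lies in some $F \in \Cal F$.
To see this, lift it to a finite $Q \subseteq C \setminus D$, take $K$ with $Q \subseteq K^{n+1}$, and take $U$ with $Q \cap U[D] = \emptyset$.
\item[(b)] Each $F \in \Cal F$ satisfies $\cl(F) \subseteq A$.
This is because $(C \cap K^{n+1}) \setminus \inte(U[D])$ is a compact subset of $C \setminus D$, so its projection is a closed set lying between $F$ and $A$.
\end{enumerate}
The definable family $\Cal S := \{ V[F] : F \in \Cal F, V \in \Cal B \}$ approximates $A$.
Indeed, given a finite $P \subseteq X^n$, use (a) to find $F \supseteq P \cap A$, and then use (b) and $(\ast)$ to find $V$ such that $\cl(V[F])$ misses $P \setminus A$.
By $\nip$ and Lemma~\ref{lem:main}, some $A_r$ is empty.
Each $A_k$ is definable, so Fact~\ref{fact:classical}$(1)$ applies and gives the required description of $A$.
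\end{proof}

\begin{theorem}
\label{thm:uniform}
Every $\Sa X^\circ$-definable set is a boolean combination of closed definable sets.
Hence $\Sa X^\circ$ is strongly noiseless.
\end{theorem}

\begin{proof}
Apply induction on formulas.
Atomic formulas of $\Sa X^\circ$ define closed definable sets (for equality, because $X$ is Hausdorff).
The connectives are immediate.
A boolean combination of closed definable sets is a finite union of sets $C \setminus D$ with $C,D$ closed and definable, and projections commute with unions.
So Proposition~\ref{prop:projection} handles the existential quantifier.
The second claim follows from Fact~\ref{fact:classical}$(2)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem~\ref{thm:uniform} with $X = G$.
Let $\Cal K$ be the given family of compact sets.
Let $\Cal B$ consist of the sets $\{ (g,h) : g^{-1}h \in W \cap W^{-1} \}$, where $W$ ranges over the basic open sets containing the identity.
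\end{proof}

\section{Proof of Theorem C}
\label{sec:reals}
\noindent It remains to pass from strong noiselessness to generic local o-minimality.
This step is well known, see \cite[Section 2.3]{W}, and we include the argument.

\begin{proof}
Let $\Sa R$ be an $\nip$ expansion of $(\R,<,+)$.
The open intervals and the closed bounded intervals witness the hypotheses of Theorem A, so $\Sa R^\circ$ is strongly noiseless.
Note that $\Sa R^\circ$ defines the order, as $\leq$ is closed.
Let $Y \subseteq \R$ be $\Sa R^\circ$-definable, and let $V$ consist of the interior points and the isolated points of $Y$.
Then $V$ is $\Sa R^\circ$-definable and open in $Y$, and near each point of $V$ the set $Y$ is an interval or a point.
So we need only show that $V$ is dense in $Y$. \newline

\noindent Suppose that an open interval $I$ meets $Y$ and misses $V$.
Then $I \cap Y$ has no isolated points and no interior, so it is nowhere dense by strong noiselessness.
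Thus $F := \cl(I \cap Y)$ is nonempty, nowhere dense, and without isolated points.
Let $L$ be the $\Sa R^\circ$-definable set of points of $F$ that are not limits from the right of points of $F$.
Any open interval that meets $F$ contains points $s < u < t$ with $s,t \in F$ and $u \notin F$.
The point $\max(F \cap [s,u])$ is in $L$.
The point $\min(F \cap [u,t])$ is not in $L$, as otherwise it would be isolated in $F$.
So $L$ is dense and co-dense in $F$, which contradicts strong noiselessness.
\end{proof}

\section{Proof of Theorem B}
\label{sec:quotient}
\noindent A set is \textbf{externally definable} in $\Sa M$ if it is the trace on $\Sa M$ of a set definable in an elementary extension.
Adding a relation for each such set yields the \textbf{Shelah expansion} $\Sh M$.
Theorem B concerns $\Sh N$-definable sets, and we use Shelah's description of them~\cite{Shelah}.
See also \cite{CS-I}.

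\begin{fact}
\label{fact:shelah}
If $\Sa M$ is $\nip$, then the $\Sh M$-definable sets are exactly the externally definable sets, and $\Sh M$ is $\nip$.
\end{fact}

\noindent \textbf{For the rest of this section $\lambda$ is an infinite cardinal, $\Sa N$ is $\lambda^+$-saturated and $\nip$, $X$ is a definable set, and $E$ is an equivalence relation on $X$ that is an intersection of at most $\lambda$ definable sets.}
``Small'' means of size at most $\lambda$, and $\pi : X \to X/E$ is the quotient map. \newline

\noindent Write $E = \bigcap \Cal B$, where $\Cal B$ is a small family of symmetric definable subsets of $X^2$ closed under finite intersections.
By saturation each $U \in \Cal B$ contains $V \circ V$ for some $V \in \Cal B$.
The \textbf{logic topology} on $X/E$ has the sets $\pi(U[a])$, $U \in \Cal B$, as a neighbourhood basis at $\pi(a)$.
We use two standard properties of it.
First, each point has a small neighbourhood basis.
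Second, $\pi(Z)$ is closed for each definable $Z \subseteq X$.
Indeed, if $\pi(a) \in \cl(\pi(Z))$ then $Z$ meets every $(V \circ V)[a]$, hence every $U[a]$, and hence by saturation the $E$-class of $a$.

\begin{prop}
\label{prop:quotient}
If $A \subseteq X/E$ and $\pi^{-1}(A)$ is externally definable, then $A$ is constructible.
\end{prop}

\noindent When $E$ is equality of types over a small model, this is the theorem of Hrushovski and Pillay mentioned in the introduction.

\begin{proof}
Let $\varphi(x,c)$ define $\pi^{-1}(A)$, with $c$ in an elementary extension.
Let $\Cal S$ be the family of subsets of $X$ defined by the formulas $\varphi(x,b)$ with $b$ from $\Sa N$.
By saturation, on any small subset of $X$ some member of $\Cal S$ agrees with $\pi^{-1}(A)$.
We prove the following by induction on $k$.
\begin{quote}
For each small $P \subseteq A_k$ there are $S_1,\ldots,S_k \in \Cal S$ such that $P \subseteq \pi(Z)$ for every cell $Z$ of $S_1,\ldots,S_k$.
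\end{quote}
The case $k = 0$ is trivial.
Let $P \subseteq A_{k+1}$ be small.
As points have small neighbourhood bases, there is a small $Q \subseteq A_k$ with
$$ P \subseteq \cl(Q \cap A) \cap \cl(Q \setminus A). $$
Let $S_1,\ldots,S_k$ be given by induction for $Q$.
For each cell $Z$ and each $q \in Q$, choose a point of $Z \cap \pi^{-1}(q)$.
Let $S_{k+1} \in \Cal S$ agree with $\pi^{-1}(A)$ on all of these points.
Then $\pi(Z \cap S_{k+1})$ contains $Q \cap A$ and $\pi(Z \setminus S_{k+1})$ contains $Q \setminus A$.
Both images are closed, so both contain $P$.
This completes the induction.

Taking $P$ to be a singleton shows that $\Cal S$ has $k$ independent members whenever $A_k \neq \emptyset$.
So some $A_k$ is empty, and $A$ is constructible by Fact~\ref{fact:classical}$(1)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
As $E$ is externally definable, $X/E$ is an imaginary sort of $\Sh N$.
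The space $(X/E)^n$ is the quotient of $X^n$ by coordinatewise $E$-equivalence, with its logic topology.
By Fact~\ref{fact:shelah}, an $\Sh N$-definable subset of $(X/E)^n$ has externally definable preimage in $X^n$.
Apply Proposition~\ref{prop:quotient} and then Fact~\ref{fact:classical}$(2)$.
\end{proof}

\section{Two variations}
\label{sec:variations}

\subsection{Subdefinable families}
Following \cite{W}, call a family \textbf{subdefinable} if it is contained in a definable family.
Corollary~\ref{cor:subdef} contains the most general form of Theorem A given in \cite[Section 7]{W}.

\begin{cor}
\label{cor:subdef}
In the setting of Section~\ref{sec:uniform}, assume only that $\Cal B$ and $\Cal K$ are subdefinable.
Then every $\Sa X^\circ$-definable set is constructible, and $\Sa X^\circ$ is strongly noiseless.
\end{cor}

\begin{proof}
The family $\Cal S$ in Proposition~\ref{prop:projection} is now subdefinable, which is enough to apply $\nip$.
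The only other use of the definability of $\Cal B$ and $\Cal K$ was to see that closures of definable sets are definable.
We show that this holds in the $\nip$ structure $\Sh M$.
We may then run Section~\ref{sec:uniform} in $\Sh M$, which can only enlarge $\Sa X^\circ$.

Let $Y \subseteq X^n$ be $\Sh M$-definable.
The sets $U[Y]$, $U \in \Cal B$, are fibres of a single $\Sh M$-definable set.
By Fact~\ref{fact:shelah} they are externally defined by instances of a single formula.
They are directed downwards with intersection $\cl(Y)$, so on any finite set one of them agrees with $\cl(Y)$.
By compactness $\cl(Y)$ is externally definable.
\end{proof}

\subsection{$\ntp$ structures}
The simplification does not come from assuming $\nip$ in place of $\ntp$.
Descending two boundaries at a time, and using the annuli of \cite[Section 5]{W}, we recover the following case of And\'ujar Guerrero's theorem in the same way.

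\begin{prop}
Theorem~\ref{thm:uniform}, and hence Theorems A and C, hold with $\ntp$ in place of $\nip$.
\end{prop}

\begin{proof}
We used $\nip$ only to see that some $A_r$ is empty in the proof of Proposition~\ref{prop:projection}, whose notation we keep.
Suppose that no $A_r$ is empty, and fix $m$.

Let $\Cal W$ be a finite collection of open sets, each meeting $A_{k+2}$.
Choose $p_W \in W \cap A_{k+1} \cap A$ for each $W \in \Cal W$, and choose $F \in \Cal F$ containing these points.
Start with any $V_1 \in \Cal B$.
Given $V_j$, the open set $W \cap \inte(V_j[F])$ contains $p_W \in A_{k+1}$, so it contains some $q_{W,j} \in A_k \setminus A$.
By (b) and $(\ast)$ there is $V_{j+1} \subseteq V_j$ in $\Cal B$ such that $\cl(V_{j+1}[F])$ misses $q_{W,j}$ for every $W$.
The sets $R_j := V_j[F] \setminus V_{j+1}[F]$, $1 \leq j \leq m$, are then pairwise disjoint, and $\inte(W \cap R_j)$ meets $A_k$ for all $W$ and $j$.

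Apply this step $r$ times, starting from $\Cal W = \{X^n\}$ and $A_{2r}$, and each time replacing $\Cal W$ by the collection of sets $\inte(W \cap R_j)$.
We get $r$ rows of $m$ pairwise disjoint sets, all from one definable family, such that any choice of one set from each row has nonempty intersection.
As $r$ and $m$ are arbitrary, $\Sa M$ has $\tp$.
\end{proof}

\end{document}
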